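\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\BB}{\mathsf B}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\lec}{\lesssim}
\newcommand{\ti}{\widetilde}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniqueness threshold for periodic mBO]{The threshold of unconditional uniqueness for the periodic modified Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
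We prove that distributional solutions of the periodic modified Benjamin-Ono equation are unique in $L^\infty_tB^{1/2}_{2,\infty}$, and hence in the energy space. For the focusing equation the exponent $1/2$ is optimal: we construct two different solutions with the same initial datum which belong to $C_tH^s$ for every $s<1/2$. Both are strong limits of smooth solutions.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns real-valued solutions of the modified Benjamin-Ono equation
\begin{equation}\label{mBO}
\p_tu=-\HH\p_x^2u+\sigma u^2\p_xu,\qquad u(0)=u_0,\qquad x\in\T=\mathbb R/2\pi\mathbb Z .
\end{equation}
Here $\HH$ has symbol $-i\operatorname{sgn}n$, and $\sigma=1$ (focusing) or $\sigma=-1$ (defocusing). Smooth solutions conserve the mean, the $L^2$ norm and the energy $\int(\frac12u\HH u_x-\frac\sigma{12}u^4)\,dx$.

Guo, Lin and Molinet \cite{GLM} proved local well-posedness in the energy space $H^{1/2}(\T)$, with uniqueness in an auxiliary space of Bourgain type. The corresponding result on the line is due to Kenig and Takaoka \cite{KT}. Schippa \cite{S} obtained a priori bounds and existence of solutions for $s>1/4$. Uniqueness in the whole of $C_tH^s$, called \emph{unconditional uniqueness}, was proved by Kishimoto \cite{K19} for $s>1/2$. He later reached $s=1/2$ for the derivative nonlinear Schr\"odinger equation (DNLS), naming the same problem for \eqref{mBO} as his motivation \cite[Remark~1.2]{K25}. The nonlinearity makes sense for $s\ge1/6$. As far as we know, uniqueness for \eqref{mBO} was undecided in the whole range $1/6\le s\le1/2$.

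\begin{thm}\label{thm1}
Let $\sigma=\pm1$ and $T>0$. Two distributional solutions of \eqref{mBO} in $L^\infty((0,T);B^{1/2}_{2,\infty}(\T))$ with the same initial datum coincide. In particular, this holds in $L^\infty((0,T);H^{1/2}(\T))$.
\end{thm}

\begin{thm}\label{thm2}
Let $\sigma=1$. There are two solutions $u,\ti u\in\bigcap_{s<1/2}C([0,1];H^s(\T))$ of \eqref{mBO} with $u(0)=\ti u(0)$ which do not coincide on any interval $[0,\tau]$, $\tau>0$. Each is the limit of a sequence of smooth solutions in $C([0,1];H^s)$ for all $s<1/2$. For any given $s<1/2$, the datum can be taken arbitrarily small in $H^s$.
\end{thm}

\begin{rem}
For the focusing equation, unconditional uniqueness in $H^s(\T)$ therefore holds if and only if $s\ge1/2$. Moreover, for $s<1/2$ the solution map on smooth data has no continuous extension to $H^s$, even near the origin, so the range in \cite{GLM} is optimal. We do not settle the defocusing case below $H^{1/2}$, where the instability used here is absent.
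\end{rem}

The proof of Theorem~\ref{thm1} uses Tao's gauge transform \cite{T}, localized in frequency as in \cite{KT}. It starts from a short-time Strichartz estimate in the manner of \cite{KTz}, a device applied to unconditional uniqueness in \cite{MP,K25}. The infinite normal form reduction of \cite{K19,K25} is replaced by a sublinear inequality for $L^4$ norms.

Theorem~\ref{thm2} comes from a chain of modulational (Benjamin-Feir) instabilities. A wave of frequency $N$ and amplitude $kN^{-1/2}$ is unstable with rate $k^2$, and below $H^{1/2}$ we can let $k\to\infty$ along a lacunary sequence. When one wave leaves its equilibrium, a resonant interaction pushes the preceding wave with a force of size about $N^{-3}$. This force has a sign, so later motion cannot cancel it, and the preceding wave leaves its equilibrium too. The times needed are summable.

Non-uniqueness through a lacunary cascade from infinite frequency was found for dissipative equations by Palasek \cite{P} and Coiculescu and Palasek \cite{CP}, with a different transfer mechanism. For non-uniqueness of very rough solutions of other dispersive equations see \cite{C,GMPR,Pe}. Our result contrasts with the integrable DNLS, which is well-posed in $H^{1/6}(\T)$, at least for small mass \cite{KNV}.

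Section~\ref{s:gauge} introduces the gauge transforms and states the estimates for them. Sections~\ref{s:uniq} and \ref{s:non} reduce the two theorems to these estimates and to an averaging result. The three deferred proofs are in Section~\ref{s:proofs}.

\textbf{Notations}. $P_cf$ is the mean of $f$, $f^\circ=f-P_cf$, and $\p_x^{-1}f$ is the mean-zero primitive of $f^\circ$. Lebesgue norms on $\T$ use normalized measure. $P_\pm$ projects onto $\pm n>0$, $P_{\le0}=1-P_+$, $\one_I$ projects onto a set $I$ of frequencies, and $P_K$ is a smooth dyadic projection. We put $D=\p_t+\HH\p_x^2$ and $\Sch=\p_t-i\p_x^2$; these agree on positive frequencies. When two solutions are compared, $\Delta g=\ti g-g$.

\section{Gauge transform}\label{s:gauge}

The substitution $u(t,x)=\sqrt2\,u'(t,x+\sigma\int_0^tP_c(u^2)\,d\tau)$ is invertible, preserves the classes in both theorems, and is continuous in $C_tH^s$, $s\geq 0$. We may therefore work with
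\begin{equation}\label{eq}
Du=X(u):=2\sigma(u^2)^\circ u_x=\sigma\p_x\big(\tfrac23u^3-2\mu u\big),\qquad\mu=P_c(u^2).
\end{equation}
For real $U$ define
\[F[U]=\sigma\p_x^{-1}(U^2),\qquad E[U]=e^{-iF[U]},\qquad B[U]=\p_x^{-1}\big((P_+U_x)^2-(P_-U_x)^2\big).\]
Direct computation gives, as in \cite{GLM,K19},
\begin{align}
\Sch(Ew)&=E\big(\Sch w-2F_xw_x-(iF_t+F_{xx}-iF_x^2)w\big),\label{g1}\\
F_t&=-2\sigma\big((U\HH U_x)^\circ+iB\big)+2\sigma\p_x^{-1}(U\,DU).\label{g2}
\end{align}

\subsection{A gauge for each dyadic block}
Write $\|g\|_\BB=\sup_KK^{1/2}\|P_Kg\|_{L^2}$. For $0<\delta<1/4$ and dyadic $N$ put
\[A[g]=\|g\|_\BB+\sup_KK^\delta\|P_Kg\|_{L^\infty},\qquad\Lambda_N[g]^4=\sum_K\min\Big(\frac KN,\frac NK\Big)K^2\|P_Kg\|_{L^4}^4 .\]

\begin{prop}\label{p:dyadic}
Let $u\in L^\infty_t\BB$ solve \eqref{eq} and let $N$ be large. Let $U$ be a smooth truncation of $u$ to $|n|\le N/1000$, and put $E=E[U]$, $A=1+A[u]$, $\Lambda=\Lambda_N[u]$. Then
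\[P_NP_+u=P_NP_+(\bar Ev)+g,\qquad\Sch v=f_1+f_2,\]
where $v(t)$ is determined by $u(t)$, the function $g$ has frequencies $O(N)$, and for a.e.\ $t$
\begin{gather*}
\|v\|_{L^2}\lec N^{-1/2},\qquad\|g\|_{L^2}\lec N^{-1},\\
\|f_1\|_{L^2}\lec N^{-1/2}A^{C_0},\qquad\|f_2\|_{L^{4/3}}\lec N^{-1/2}(A^{C_0}+\Lambda^3).
\end{gather*}
For two solutions with difference $d$, and with $A,\Lambda$ summed over both,
\begin{gather*}
\|\Delta g\|_{L^2}\lec N^{-1}\|d\|_\BB,\qquad\|\Delta f_1\|_{L^2}\lec N^{-1/2}A^{C_0}A[d],\\
\|\Delta f_2\|_{L^{4/3}}\lec N^{-1/2}\big((A^{C_0}+\Lambda^2)(A[d]+\Lambda_N[d])+\Lambda^3\|d\|_\BB\big).
\end{gather*}
The constant $C_0$ is absolute. Implicit constants depend on $\delta$ and the $L^\infty_t\BB$ norms.
\end{prop}

\subsection{The gauge in weighted Wiener algebras}
In this subsection $\sigma=1$. A \emph{weight} is an even function $\varpi\ge1$ on $\mathbb Z$ with $\varpi(0)=1$ and $\varpi(n+n')\le\varpi(n)\varpi(n')$. Put
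\[\|g\|_{r,\varpi}=\sum_n(1+|n|)^r\varpi(n)|\hat g(n)|,\]
and omit $\varpi$ when it is understood. For $y=P_+y$ and $n\geq1$ define
\[\widehat{\mathcal N(y)}(n)=2in\Big(\sum_{\substack{n=n_1+n_2-n_3\\0<|n-n_1|,|n-n_2|\le n^{3/4}}}\hat y(n_1)\hat y(n_2)\overline{\hat y(n_3)}-|\hat y(n)|^2\hat y(n)\Big).\]
Then $\|\mathcal N(y)\|_{1/2}\lec\|y\|_{1/2}^3$.

\begin{prop}\label{p:nf}
There are absolute constants $c\in(0,1/2]$ and $C$, and maps $\mathcal C,\mathcal R$ with values in functions of positive frequency, with the following properties. For any weight and $\M\ge2$, consider real mean-zero $u$ with $\|u\|_0\le1$ and $\|u\|_{1/2}\le\M$. Then $\mathcal C$, $\mathcal R$ and their first two derivatives are bounded by $\M^C$ as maps from $\|\cdot\|_{1/2}$ to $\|\cdot\|_{1/2+c}$. If such a $u$ is smooth and $Du=X(u)+f$, then
\[y=Y(u):=P_+(E[u]P_+u)+\mathcal C(u)\]
satisfies
\begin{equation}\label{nf}
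\Sch y=i\theta y+\mathcal N(y)+\mathcal R(u)+dY(u)f,\qquad\theta=P_c(F[u]_x^2).
\end{equation}
\end{prop}

\begin{cor}\label{c:nf}
In this setting the following hold.

(i) Let $I=(R,R']$ and $I^*=(R/2,2R']$, where $1\le R<R'\le\infty$. Then
\[\one_Iu=\one_I(\bar E\,\one_{I^*}y)+e,\qquad\one_Iy=\one_I(E\,\one_{I^*}u)+e',\]
where $e,e'$ and their Lipschitz constants in $\|\cdot\|_{1/2}$ are at most $\M^CR^{-c}$.

(ii) Two such solutions with $\|f\|_{1/2},\|\ti f\|_{1/2}\le1$ satisfy
\[\|\Delta u(t)\|_{1/2}\le\M^C\Big(e^{\M^Ct}\|\Delta u(0)\|_{1/2}+\int_0^te^{\M^C(t-\tau)}\|\Delta f\|_{1/2}\,d\tau\Big).\]
\end{cor}

\begin{proof}
We have $\|E\|_0\le e$. Since $E_x=-iF_xE$, also $\|E\|_{3/2}+\|P_{\le0}(EP_+u)\|_{3/2}\le\M^C$, with corresponding Lipschitz bounds. This gives (i). If $R$ is a large power of $\M$, then (i) and $\|\Delta E\|_0\lec\|\Delta u\|_0$ give
\[\|\Delta u\|_{1/2}\le\M^C\big(\|\one_{|n|\le R}\Delta u\|_{1/2}+\|\Delta y\|_{1/2}\big).\]
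Estimate the first term by the equation for $u$ and the second by \eqref{nf}, and apply Gronwall's lemma.
\end{proof}

\section{Reduction to the fundamental estimates: uniqueness}\label{s:uniq}

Bourgain's estimate $X^{0,3/8}\subset L^4_{t,x}$ \cite{B} gives $\|e^{it\p_x^2}g\|_{L^4(I\times\T)}\lec|I|^{1/8}\|g\|_{L^2}$ for $|I|\le1$. By duality and the Christ-Kiselev lemma \cite{CK}, if $\Sch v=f_1+f_2$ on $I\ni t_0$, then
\begin{equation}\label{str}
|I|^{\frac18}\|v\|_{L^\infty_IL^2}+\|v\|_{L^4_{I,x}}\lec|I|^{\frac18}\big(\|v(t_0)\|_{L^2}+\|f_1\|_{L^1_IL^2}\big)+|I|^{\frac14}\|f_2\|_{L^{4/3}_{I,x}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume $T\le1$. Let $u\in L^\infty_t\BB$ solve \eqref{eq}. It is continuous in $H^s$ for $s<1/2$, and $\|P_N(u^3)\|_{L^2}\lec N^{-1/2+\e}$ for every $\e>0$.

\emph{Step 1: a rough bound.} Apply \eqref{str} to $P_NP_+u$ on intervals of length at most $1/N$, and sum the fourth powers. This gives
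\[\alpha_N:=N^2\|P_Nu\|_{L^4_{t,x}}^4\lec N^{1/2+\e}.\]
By Bernstein's inequality, $\|P_Nu\|_{L^4_tL^\infty}\lec N^{-1/8+\e}$ and $\|P_Nu\|_{L^\infty_{t,x}}\lec1$. By interpolation we can fix $\delta$ so small that $A\in L^{2C_0}(0,T)$.

\emph{Step 2: $\alpha_N$ is bounded.} Proposition~\ref{p:dyadic} and \eqref{str} give, on every subinterval $I$,
\[N^2\|P_Nu\|_{L^4_{I,x}}^4\lec|I|^{1/2}+|I|\Big(\int_I\Lambda_N^4\,dt\Big)^3 .\]
Let $Z_N=\int_0^T\Lambda_N^4\,dt$, which is finite by Step~1. Divide $[0,T]$ into at most $2m$ intervals, each of length at most $1/m$ and with $\int_I\Lambda_N^4\le Z_N/m$. Summing gives $\alpha_N\lec m^{1/2}+(Z_N/m)^3$. The choice $m\sim1+Z_N^{6/7}$ yields
\[\alpha_N\lec1+Z_N^{3/7}.\]
For $R\geq1$ put $w_K=\min(1,(R/K)^{3/4})$ and $S_R=\sup_Kw_K\alpha_K$. By Step~1, $S_R<\infty$. Also $w_NZ_N\lec S_R$, uniformly in $R$. Hence $S_R\lec1+S_R^{3/7}$, so $S_R$ is bounded. Letting $R\to\infty$ we obtain $\alpha_N\lec1$ and $Z_N\lec1$.

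\emph{Step 3: differences.} Let $d$ be the difference of two solutions with the same datum. By Step~2,
\[\mathfrak d=\sup_NN^{1/2}\big(\|P_Nd\|_{L^\infty_tL^2}+\|P_Nd\|_{L^4_{t,x}}\big)<\infty,\]
and $\|A[d]\|_{L^4_t}+\|\Lambda_N[d]\|_{L^4_t}\lec\mathfrak d$. Fix a large $N_*$. Frequencies $N\le N_*$ contribute $O(TN_*^2\mathfrak d)$ to $\mathfrak d$, directly from \eqref{eq}. In particular,
\[\|\Delta E\|_{L^\infty_{t,x}}\lec\|d\|_{L^\infty_tL^2}\lec(TN_*^2+N_*^{-1/2})\mathfrak d .\]
For $N>N_*$ we have $\Delta v(0)=0$. So \eqref{str} and Proposition~\ref{p:dyadic} bound $v$ by $O(N^{-1/2})$ and $\Delta v$ by $O(T^{1/8}N^{-1/2}\mathfrak d)$ in $L^\infty_tL^2\cap L^4_{t,x}$. Altogether,
\[\mathfrak d\lec(T^{1/8}+N_*^{-1/4}+TN_*^2)\,\mathfrak d .\]
Taking $N_*$ large and then $T$ small gives $d=0$. The time step depends only on the $L^\infty_t\BB$ norms, so the argument can be iterated.
\end{proof}

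\section{Reduction to the fundamental estimates: non-uniqueness}\label{s:non}

In this section $\sigma=1$, $0\le t\le1$, and $C$ denotes absolute constants. The index $j_0$ is large. We omit the level index $j$ when it is fixed.

\subsection{The initial data}
With $c$ from Proposition~\ref{p:nf}, put
\[k_j=2^{j!},\qquad N_j=2^{(j!)^2},\qquad\Gamma_j=N_{j-1}^2,\qquad\beta_j=\Gamma_j^{-c/2}.\]
For large $j$, each member of the list
\begin{equation}\label{scales}
k_{j-1}\log N_{j+1},\quad k_j,\quad k_{j+1},\quad\Gamma_j,\quad N_j
\end{equation}
exceeds any fixed power of the preceding one. Let $p_j$ be an odd integer within $1$ of $3\Gamma_j\log\Gamma_j$, and put
\[p_j'=p_j-k_{j-1},\qquad\gamma_j=e^{-p_j/\Gamma_j}\sim\Gamma_j^{-3},\qquad L_j=\lfloor N_j/p_j\rfloor .\]
Note that $p_j$ and $p_j'$ are coprime. Starting from $\nu_{j_0-1}=N_{j_0-1}$, define integers $\nu_j,\nu_j'\sim N_j$ by
\[\nu_j=p_j'L_j+a_j,\qquad\nu_j'=p_jL_j+a_j+k_{j-1},\qquad a_j=\nu_{j-1}-\frac{k_{j-1}}2+\frac{k_j^2}{2k_{j-1}} .\]
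Then $a_j\ll\Gamma_j$, and we have the resonance relation
\begin{equation}\label{res}
(2\nu_jp_j+p_j^2-k_j^2)-(2\nu_j'p_j'+p_j'^2)=2\nu_{j-1}k_{j-1}.
\end{equation}
We use the weights
\[\varpi_j(n)=\min\Big\{N_j^{20},\ \exp\Big(\frac{\operatorname{dist}(n,L_j\mathbb Z)}{\Gamma_j}+\frac{|n|}{N_j}\Big)\Big\},\]
and write $\Pi_j$ for the projection onto $|n|\le\Gamma_{j+1}^2=N_j^4$.

The envelope of the wave at $\nu_j$ will approximately solve
\begin{equation}\label{nls}
\psi_t=i\psi_{xx}+i\big(|\psi|^2-2P_c|\psi|^2+k^2\big)\psi .
\end{equation}
The linearization $\mathcal L$ at the equilibrium $\psi=k$ acts on $h=h_1+ih_2$ by
\[\hat h_1(m)'=m^2\hat h_2(m),\qquad\hat h_2(m)'=(2k^2-m^2)\hat h_1(m)\qquad(m\ne0),\]
and by a nilpotent block on $m=0$. For $1\le m<\sqrt2k$, the coordinate
\[Z_m(h)=\hat h_1(m)+m^2\lambda_m^{-1}\hat h_2(m)\]
grows with rate $\lambda_m=m\sqrt{2k^2-m^2}\ge k$. In particular $\lambda_k=k^2$. These coordinates parametrize the unstable subspace. The spectral projection onto it has norm at most $k^C$ in $\|\cdot\|_{0,1}$. On the complementary invariant subspace, $e^{t\mathcal L}$ obeys the same bound for $0\le t\le1$.

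Fix $J>j_0$. For $j_0\le j\le J$ let $\xi_j$ lie in the unstable subspace, with $\max_m|Z_m(\xi_j)|\le3\beta_j$. Define successively
\begin{gather*}
y_{0,j}=(2\nu_j)^{-1/2}\Big(e^{i\nu_jx}\big(k_j+\xi_j+\beta_j\gamma_je^{ip_jx}\big)+\beta_je^{i\nu_j'x}\big(1+\gamma_je^{ip_j'x}\big)\Big),\\
u_{0,j}=2\Re\big(y_{0,j}\,\Pi_{j-1}\overline{E[u_{0,<j}]}\big),\qquad u_{0,<j}=\sum_{j_0\le i<j}u_{0,i}.
\end{gather*}
The datum $\sum_{j\le J}u_{0,j}$ is a mean-zero trigonometric polynomial which is small in $L^2$. By \cite[Theorem~1.1]{GLM}, the equation is locally well-posed in $H^s$ for all $s\ge1/2$, on a time interval depending only on the $H^{1/2}$ norm. For small $L^2$ norm, the conservation laws control the $H^{1/2}$ norm. Thus there is a global smooth solution $u$ of \eqref{eq}, which depends continuously on $\xi=(\xi_j)$.

\subsection{A priori estimates}
Put $U_j=\Pi_ju$ for $j<J$, and $U_J=u$. At level $j$ let $y=Y(U_j)$ and $\Theta=\int_0^t\theta(U_j)\,d\tau$. Define the envelope $\psi=\psi_j$ by
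\begin{equation}\label{psi}
\hat\psi(t,m)=\sqrt{2\nu}\,e^{i(\nu^2+2\nu m+k^2)t-i\Theta}\,\hat y(t,\nu+m),\qquad|m|\le\Gamma^2 .
\end{equation}
Let $O=\{n>\Gamma:|n-\nu|>\Gamma\}$.

\begin{prop}\label{p:apriori}
The following hold for $j_0\le j\le J$, uniformly in $J$ and $\xi$. Part (a) also holds for $j=j_0-1$.

(a) $\|U_j\|_{1/2,\varpi_j}\le k_j^3$, $\|U_j\|_{0,\varpi_j}\le1/2$, and $\|DU_j-X(U_j)\|_{1/2,\varpi_j}\le N_{j+1}^{-1/2}$.

(b) $\|\one_O(e^{-i\Theta}y-e^{it\p_x^2}y_{0,j})\|_{1/2,\varpi_j}\le k^C\beta^2$.

(c) $\psi$ solves the Galerkin truncation of \eqref{nls} to $|m|\le\Gamma^2$, and $\psi(0)=k+\xi_j+\beta\gamma e^{ipx}$, both up to errors $O(N^{-c/2})$ in $\|\cdot\|_{0,1}$. Moreover, $\|\psi\|_{H^1}\le Ck^3$ and $\|\psi\|_{L^2}^2=k^2+O(k^C\beta)$.
\end{prop}

\begin{proof}
We first consider $t=0$. The function $E[u_{0,<j}]$ is bounded in the algebra with weight $e^{|n|/\Gamma}$, so its truncation by $\Pi_{j-1}$ makes an error $O(N^{-100})$. Also $\|F[U_j(0)]-F[u_{0,<j}]\|_{1/2,\varpi_j}\le N^{-1/2}$. Together with Proposition~\ref{p:nf}, this gives (b), the formula for $\psi(0)$, and $\|U_j(0)\|_{1/2,\varpi_j}\le Ck$.

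We now use a continuity argument. On some interval $[0,T']$, assume the first bound in (a) for all $j$, and $\|\one_Oy\|_{1/2,\varpi_j}\le k\beta$ for all $j\geq j_0$. We improve these bounds.

\emph{The forcing.} Let $j<J$. The frequencies $\Gamma_{j+1}^2/10\le|n|\le L_{j+1}/2$ of $u$ have norm at most $N_{j+1}^{-19}$, because $\varpi_{j+1}$ is maximal there. Using the same observation at all higher levels, we get $\|u-U_j\|_{0,1}\le N_{j+1}^{-1/2+o(1)}$. Each term of $\Pi_jX(u)-X(U_j)$ contains either a factor from the range just mentioned, or two factors $u-U_j$. This proves the last bound in (a).

Since $U_{j_0-1}(0)=0$, its equation now gives $\|U_{j_0-1}\|_{1/2,1}\le2N_{j_0}^{-1/2}$. Next, $\varpi_j\le e^2$ on $|n|\le\Gamma_j$, and $\sum_{i\ge j_0}\Gamma_i^{-1/2}k_i^3$ is small. The second bound in (a) follows. Hence \eqref{nf} applies to $U_j$ with $\M=k^3$.

\emph{The envelope.} For $|n-\nu|\le\Gamma^2$, the remainder terms in \eqref{nf} are $O(k^CN^{-c})$. In $\mathcal N$ we may replace the factor $n$ by $\nu$. We may also discard inputs farther than $\Gamma^2$ from $\nu$, since their weight is maximal. This gives the equation in (c). The Galerkin flow conserves $\|\psi\|_{L^2}^2$ and $\|\psi_x\|_{L^2}^2-\frac12\|\psi\|_{L^4}^4$. The error changes these quantities by at most $\Gamma^CN^{-c/2}$, and $\|\psi(0)\|_{H^1}\le Ck$. The Gagliardo-Nirenberg inequality gives the rest of (c), and also $\|\psi\|_{0,1}\le Ck^2$.

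\emph{The remaining frequencies.} Let $y^\flat$ be the part of $y$ with $|n-\nu|\le\Gamma/10$. Let $y^\natural$ be the rest of $\one_{n>\Gamma/2}y$. We claim that $\|y^\natural\|_{1/2,\varpi_j}\le k^C\beta$. On $O$ this is assumed. On $\Gamma/10<|n-\nu|\le\Gamma$ it follows from the $H^1$ bound. On $(\Gamma/2,\Gamma]$ it follows from Corollary~\ref{c:nf}(i) and (a) at level $j-1$, whose weight is maximal on $(\Gamma/4,2\Gamma]$.

Consequently, the terms of $\one_O\mathcal N(y)$ with at least two factors $y^\natural$ are $O(k^C\beta^2)$. In every other term an unconjugated factor is $y^\flat$, so the phase $2(n-n_1)(n-n_2)$ has modulus at least $\Gamma$. Since $\|(\Sch-i\theta)y\|_{1/2,\varpi_j}\le k^C$, integration by parts in time bounds the contribution of these terms by $k^C/\Gamma$. The remainder terms of \eqref{nf} are $O(k^C\Gamma^{-c})$ on $O$. This proves (b), and so $\|\one_Oy\|_{1/2,\varpi_j}\le C\beta$.

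Finally, Corollary~\ref{c:nf}(i) gives $\|U_j\|_{1/2,\varpi_j}\le Ck_{j-1}^3+Ck_j^2$. This closes the argument.
\end{proof}

\subsection{The reference solution}

\begin{prop}\label{p:ref}
There is $\xi$ with $|Z_m(\xi_j)|\le2\beta_j$ for which $\|\psi_j-k_j\|_{0,1}\le k_j^C\beta_j$ on $[0,1]$, for all $j_0\le j\le J$.
\end{prop}

\begin{proof}
We use a shooting argument. By (c), $h_j=\psi_j-k_j$ satisfies
\[\p_th_j=\mathcal Lh_j+O\big(k_j^C\|h_j\|_{0,1}^2+N_j^{-c/2}\big).\]
Let $\tau(\xi)$ be the first time at which $|Z_m(h_j)|\ge\beta_j$ for some $j,m$, or $1$ if there is no such time. On $[0,\tau]$, Duhamel's formula on the complement of the unstable subspace and continuity give $\|h_j\|_{0,1}\le k_j^C\beta_j$. Thus $Z_m'=\lambda_mZ_m+O(k_j^C\beta_j^2)$. It follows that $|Z_m|$ is strictly increasing when it reaches $\beta_j$, so $\tau$ is continuous.

Consider the continuous map $\xi\mapsto(Z_m(h_j(\tau(\xi))))_{j,m}$ on the polydisc $|Z_m(\xi_j)|\le2\beta_j$. On the boundary $\tau=0$, and the map differs from the identity by $o(\beta_j)$ in the coordinates of level $j$. It therefore has degree one, and so has a zero. At a zero we must have $\tau=1$.
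\end{proof}

From now on $u$ is this solution. Let $\ti u$ be the solution obtained by adding to $\xi_J$ the unstable vector with $Z_{k_J}=N_J^{-20}$ and all other coordinates zero. Proposition~\ref{p:apriori} applies to both solutions.

\subsection{The effect of one level on the preceding one}
Put $q_j=\hat\psi_j(t,0)/k_j$. The next result is proved in Section~\ref{s:avg}.

\begin{prop}\label{p:avg}
Let $j_0\le j<J$ and $N=N_{j+1}$. For every admissible $\xi$ there is a real mean-zero trigonometric polynomial $b(t)$, of degree $N^{o(1)}$, such that $b=U_j+O(N^{-2+o(1)})$ and
\[Db=X(b)+\p_x(bV)+I_1\mathcal Q_1(b)+I_2\mathcal Q_2(b)+O(N^{-7/2+o(1)}).\]
Here
\[V=2\kappa_j\Re\big(\bar q_{j+1}e^{ik_j(x-2\nu_jt)}\big)+O(\kappa_jk_{j+1}^C\beta_{j+1}),\qquad\kappa_j=N^{-3+o(1)}>0 .\]
All errors are measured in $\|\cdot\|_{3/2,\varpi_j}$. The number $\kappa_j$ and the maps $\mathcal Q_i$ do not depend on $\xi$, and the $\mathcal Q_i$ are bounded and Lipschitz with constants $N^{o(1)}$. The numbers $I_i=O(N^{-2+o(1)})$ are constant in time. These numbers and $b(0)$ are functions of $U_{j+1}(0)$ with Lipschitz constant $N^{o(1)}$.
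\end{prop}

\subsection{The cascade}

\begin{prop}\label{p:cascade}
Let $t_j=k_j^{-1/2}$. There is an absolute constant $C_1$ such that
\[\sup_{0\le t\le t_j}\|\ti\psi_j-\psi_j\|_{L^2}\ge k_j^{-C_1}\qquad(j_0\le j\le J).\]
\end{prop}

\begin{proof}
We argue by downward induction. Suppose that the claim fails at level $j$, and that it holds at level $j+1$ if $j<J$.

For $j<J$, let $b,\ti b$ be given by Proposition~\ref{p:avg} and put $G=\nu_j\kappa_j$. For $j=J$, put $b=u$, $\ti b=\ti u$ and $G=N_J^{-20}$. We compute $y,\Theta,\psi$ from $b,\ti b$ instead of $U_j,\ti U_j$. This changes them by $O(N_{j+1}^{-1})$, which is harmless. By interpolation with the $H^1$ bound,
\[\|\Delta\psi\|_{0,1}\le k^{2-C_1/2}\qquad\text{on }[0,t_j].\]

In this proof $\|\cdot\|$ denotes $\|\cdot\|_{1/2}$ with the weight $\min(\varpi_j,N^{10})$, where $N=N_j$. Put
\[\e(t)=\|\Delta b\|+|\Delta\Theta|,\qquad[g]=\sup_{t\le t_j}e^{-kt/2}g(t).\]
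Let $f=Db-X(b)$. If $j=J$, then $f=\ti f=0$. If $j<J$, then $\|b_x\|\le k^CN$. Indeed, $U_j$ has degree $N^4$, and beyond $|n|=N\log^2N$ the present weight is $N^{-10}\varpi_j$. Proposition~\ref{p:avg} therefore gives
\begin{equation}\label{df}
\|\Delta f-\p_x(b\,\Delta V)\|\le N^{-1}(\e+G),\qquad\|\p_x(b\,\Delta V)\|\le k^CG .
\end{equation}
Also $\e(0)\le k^CG$ if $j=J$, and $\e(0)\le G/N$ if $j<J$.

\emph{Step 1: $[\e]\le k^CG$.} The truncations $\Pi_{j-1}b$ and $\Pi_{j-1}\ti b$ solve \eqref{eq} with forcing terms of norm at most $1$. By the analysis of the forcing in Proposition~\ref{p:apriori}, these terms differ by at most $N^{-1/2}\e+\|\Delta f\|$. Apply Corollary~\ref{c:nf}(ii) with the trivial weight and $\M=2k_{j-1}^3$. Since $\M^C\le k/4$, we get
\begin{equation}\label{low}
\big[\|\one_{|n|\le2\Gamma}\Delta b\|\big]\le k^C(G+N^{-1/2}[\e]).
\end{equation}
The difference of $\theta$ is bounded by $C\|\Delta b\|_0$, to which the frequencies $|n|>\Gamma$ contribute at most $\Gamma^{-1/2}\e$. Thus \eqref{low} and Corollary~\ref{c:nf}(i) give
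\begin{equation}\label{inv}
[\e]\le k^C\big(G+[\|h\|]\big).
\end{equation}
Here $h$ is the difference of the quantities \eqref{psi}, now taken for all $m$ with $\nu+m>\Gamma$, and normed as the corresponding part of $y$.

On $n>\Gamma/2$, the function $y$ is within $k^C\beta$ of a plane wave at $\nu$. Subtracting the equations \eqref{nf} and linearizing $\mathcal N$ at this plane wave, we obtain
\begin{equation}\label{lin}
\p_th=\mathcal Lh+(\text{image of }dY(b)\Delta f)+O\Big(k^C\big(\beta+\min(\e,k^{-C_1/2})\big)\e\Big).
\end{equation}
For $|m|\le\Gamma^2$, $\mathcal L$ is the operator defined above. For $|m|>\Gamma^2$ it couples at most $\hat h(m)$ and $\overline{\hat h(-m)}$, whose weights are then comparable. Such a block has diagonal entries $\mp i(m^2-k^2)$ and off-diagonal entries $O(k^2)$ with nonnegative product, so its propagator is bounded.

Solve \eqref{lin} backward from $t_j$ on the unstable subspace, where all rates are at least $k$, and forward from $0$ on its complement. With \eqref{df}, this gives
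\[[\|h\|]\le k^C\big(G+e^{-kt_j/2}+(\beta+k^{-C_1/2})[\e]\big).\]
By \eqref{scales}, $e^{-kt_j/2}\le G$. None of the constants $C$ depends on $C_1$. For $C_1$ large, \eqref{inv} now yields $\e(t)\le k^CGe^{kt/2}$.

\emph{Step 2: the unstable coordinate.} Let $Z=Z_k(h)$. If $j<J$, then on the modes $\nu\pm k$ we have
\[dY(b)\Delta f=i\nu\,\Delta V\,y+O\big(k^C\beta(G+\e)\big).\]
Indeed, the main term comes from $EP_+\p_x(b\,\Delta V)$. The variations of $E$ and of $\mathcal C$ gain the factors $N^{-1/2}$ and $N^{-c}$, respectively. We may replace $y$ by the plane wave. In the moving frame of \eqref{psi}, the main part of $\Delta V$ is $2\kappa_j\Re(\overline{\Delta q_{j+1}}\,e^{ikx})$. Therefore
\[Z'=k^2Z+kG\,\overline{\Delta q_{j+1}}+O\big(k^C(\beta G+\beta\e+\e^2)\big).\]
The second term is absent if $j=J$. Multiply by $e^{-k^2t}$ and integrate over $[0,t_j]$. By Step~1,
\begin{equation}\label{mel}
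Z(0)+kG\int_0^{t_j}e^{-k^2t}\,\overline{\Delta q_{j+1}}\,dt=O(k^C\beta G).
\end{equation}
If $j=J$, then $Z(0)=G(1+o(1))$, and this is a contradiction.

If $j<J$, then $Z(0)=O(k^C\beta G)$. Propositions~\ref{p:apriori}(c) and \ref{p:ref} give the identity
\[-\Re\Delta q_{j+1}=\frac{\|\ti\psi_{j+1}-\psi_{j+1}\|_{L^2}^2}{2k_{j+1}^2}+O(k_{j+1}^C\beta_{j+1}).\]
So the real part of the integrand in \eqref{mel} has a sign, up to a negligible error. By the induction hypothesis, the left side of this identity is at least $k_{j+1}^{-2C_1-3}$ at some time $t\le t_{j+1}$. By (c), its derivative is $O(k_{j+1}^C)$. Since $k_j^2t_{j+1}\le1$, the integral in \eqref{mel} has modulus at least $k_{j+1}^{-C'}$, with $C'$ absolute. By \eqref{scales}, this is much larger than $k_j^C\beta_j$. We again have a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
Denote the two smooth solutions by $u^J$ and $\ti u^J$. For $0\le s<1/2$, Proposition~\ref{p:apriori}(a) bounds their parts with $|n|>\Gamma_j$ in $\|\cdot\|_{s,1}$ by
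\[\sum_{i\ge j}\Gamma_i^{s-1/2}k_i^3,\]
which tends to zero as $j\to\infty$. The equation makes each Fourier coefficient equicontinuous. Along a subsequence, $u^J$ and $\ti u^J$ thus converge in $C([0,1];\|\cdot\|_{s,1})$ for every $s<1/2$. The limits $u,\ti u$ solve \eqref{eq}, and $u(0)=\ti u(0)$ because $\ti u^J(0)-u^J(0)\to0$. The datum is small in $H^s$ when $j_0$ is large.

The envelope $\psi_j$ on $[0,t_j]$ depends continuously on $\Pi_ju$ on that interval. Hence the inequality of Proposition~\ref{p:cascade} passes to the limit, and $u\ne\ti u$ on $[0,t_j]$ for every $j$. Since $t_j\to0$, the theorem follows.\hfill$\Box$

\section{Proof of the fundamental estimates}\label{s:proofs}

\subsection{Proof of Proposition~\ref{p:dyadic}}
Let $P,P',Q$ be smooth multipliers at scale $N$. They are equal to one on $[N/4,4N]$, $[N/6,6N]$, $[N/9,9N]$, and supported in $[N/5,5N]$, $[N/7,7N]$, $[N/10,10N]$, respectively. Put $h=u-U$, $h_\pm=P_\pm h$, $w=Qu$ and $z=Ew$. The definitions and the paraproduct decomposition give
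\begin{gather*}
\|h\|_{L^2}\lec N^{-1/2},\qquad\|h_\pm\|_{L^\infty}\lec N^{-\delta}A,\qquad\|U\|_{L^\infty}\lec\min(A,\log N),\\
\|h\|_{L^4}+N^{-1}\|U_x\|_{L^4}+N^{-2}\|U_{xx}\|_{L^4}\lec N^{-1/2}\Lambda,\qquad\|P_K(u^3)\|_{L^2}\lec K^{-1/2}A^2 .
\end{gather*}
Call a term \emph{admissible} if it obeys the bound claimed for $f_1$ or for $f_2$. By \eqref{eq}, \eqref{g1} and \eqref{g2},
\begin{equation}\label{z}
\Sch z=(V_2+V_4)z+E\Big(r+\sigma Q\p_x\big(2Uh^2+\tfrac23h^3\big)-2\sigma(\mu-P_c(U^2))w_x\Big),
\end{equation}
where $r=2\sigma\p_x[Q,U^2]h$ and
\[V_2=F_{xx}+2i\sigma\big((U\HH U_x)^\circ+iB\big),\qquad V_4=iF_x^2-2i\sigma\p_x^{-1}(U\,DU).\]

[1] \emph{Terms estimated directly.} We have $DU=\sigma\p_x(\frac23U^3-2\mu U)+\p_xg'$, with $\|g'\|_{L^2}\lec N^{-1/2}A^2$ and $\|g'\|_{L^\infty}\lec A^3$. Integrating by parts and using $\|U_x\|_{L^2}\lec N^{1/2}$, we get $\|V_4\|_{L^\infty}\lec A^4$. The two frequencies in $B$ have the same sign, so $\|V_2\|_{L^\infty}+\|F_t\|_{L^\infty}\lec N^{1-\delta}A^4$.

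The spectrum of $r$ avoids $[N/8,8N]$, and $\|r\|_{L^2}\lec N^{1/2}A^2$. Only the frequencies $\gtrsim N$ of $E$ contribute to $P'(Er)$, and this part of $E$ is $O(N^{-1}\|U\|_{L^\infty}^2)$ in $L^\infty$. Also $|\mu-P_c(U^2)|\lec N^{-1}$ and $N\|h^3\|_{L^{4/3}}\lec N^{-1/2}\Lambda^3$. After applying $P$, all terms of \eqref{z} are therefore admissible, except those with $Uh^2$ and $V_2$. The same bounds give
\begin{equation}\label{crude}
\|\Sch P'z\|_{L^2}\lec N^{1/2-\delta}A^C .
\end{equation}

[2] \emph{The term $Uh^2$.} The commutator $[Q\p_x,U]h^2$ is bounded in $L^{4/3}$ by $\|U_x\|_{L^4}\|h\|_{L^4}^2$, so it is admissible. Put $\Psi=iQ(h_+\p_x^{-1}h)$. A comparison of symbols shows that
\[\Sch\Psi=Q\p_x(h^2)+iQ\big(Dh_+\cdot\p_x^{-1}h+h_+\p_x^{-1}Dh\big).\]
This is justified for rough $h$ by truncating it in frequency. Here $Dh=\p_xg''$ with $\|g''\|_{L^2}\lec N^{-1/2}A^2$. Integrating by parts in the first product shows that the last term is $O(N^{-1/2}A^3)$ in $L^2$. Moreover, $\|\Psi\|_{L^2}\lec\min(N^{-3/2},N^{-2}\Lambda^2)$.

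Now use
\[\Sch(EU\Psi)=EU\Sch\Psi+\Sch(EU)\Psi-2i(EU)_x\Psi_x .\]
In $L^\infty$ we have $\Sch(EU)=-E(\HH+i)U_{xx}+O(NA^C)$ and $(EU)_x=EU_x+O(A^3)$. Hence the last two terms are admissible. So the $Uh^2$ term is removed by the corrector $\mathfrak c_1=2\sigma P(EU\Psi)$, which is $O(N^{-1})$ in $L^2$.

[3] \emph{The term $V_2$.} We have $P(V_2z)=P(V_2z')$ with $z'=P'z$. The potential $V_2$ has mean zero. It is bilinear in $U$, with symbol $\mathfrak q(m_1,m_2)=O(|m_1|+|m_2|)$. For $m=m_1+m_2\ne0$ and $n$ in the spectrum of $z'$, the phase is
\[\Omega=(n+m)^2-n^2-m_1|m_1|-m_2|m_2|=2m(n+e),\qquad|e(m_1,m_2)|\le N/500 .\]
Let $\mathfrak c_2$ be obtained from $P(V_2z')$ by dividing the symbol by $i\Omega$. Since
\[\sum|\mathfrak q/\Omega|\,|\hat U(m_1)\hat U(m_2)|\lec N^{-1}\log^2N,\]
we have $\|\mathfrak c_2\|_{L^2}\lec N^{-1}$. By \eqref{crude}, the term of $\Sch\mathfrak c_2$ containing $\Sch z'$ is admissible.

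In the terms containing $DU$, expand $(n+e)^{-1}=\sum_{l\ge0}(-e)^ln^{-l-1}$. They become $\sum_lW_l\,\p_x^{-l-1}z'$. Using $\|P_KDU\|_{L^2}\lec K^{1/2}A^2$, we find
\[\|W_l\|_{L^2}\lec\Big(\frac N{500}\Big)^l\Big\|\sum_{m_1+m_2=m}\frac{|m_1|+|m_2|}{|m|}|\widehat{DU}(m_1)\hat U(m_2)|\Big\|_{\ell^2(m\ne0)}\lec\Big(\frac N{500}\Big)^lNA^2 .\]
For the last step, use Cauchy-Schwarz in $m_1$ when $|m_1|\sim|m_2|$, and Young's inequality otherwise. Since $\|\p_x^{-l-1}z'\|_{L^4}\lec(10/N)^{l+1}N^{-1/2}\Lambda$, the sum is $O(N^{-1/2}A^2\Lambda)$ in $L^{4/3}$. It is admissible.

Set $v=Pz-\mathfrak c_1-\mathfrak c_2$. The term $P_NP_+(\bar E(1-P)z)$ involves only the frequencies $\gtrsim N$ of $E$, so it is $O(N^{-1})$ in $L^2$. This proves the bounds for one solution.

Each estimate above is a product of norms of the factors. The gauge enters only through $\|E\|_{L^\infty}$, $E_x=-iF_xE$ and $E_t=-iF_tE$. For the difference bounds, replace one factor $u$ by $d$, or one factor $E$ by $\Delta E=O(\|d\|_{L^2})$.\hfill$\Box$

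\subsection{Proof of Proposition~\ref{p:nf}}
By the chain rule we may assume $f=0$. Here $\lec$ allows a factor $\M^C$. Put $\phi=P_+u$, $z=E\phi$ and $\chi=E\phi_x$. From \eqref{g1}, \eqref{g2} and $2\p_x^{-1}(uX(u))=(F_x^2)^\circ$, we get
\begin{gather}
\Sch z=i\theta z-2\big(z^2\bar\chi-2P_c(z\bar\chi)z\big)-2E\phi B-EG_0,\label{zz}\\
G_0=2P_{\le0}\big(F_x\phi_x+(\phi^2+2|\phi|^2)\bar\phi_x\big).\notag
\end{gather}
We use the elementary inequalities
\[\|gh\|_{-1/2}\lec\|g\|_{1/2}\|h\|_{-1/2},\qquad\|P_\pm(g(1-P_\pm)h)\|_r\lec\|g\|_{r+1/2}\|h\|_{-1/2}\quad(r\ge0).\]
They give
\begin{gather*}
\|E\|_{3/2}+\|B\|_0+\|P_{\le0}\chi\|_1+\|P_+(EG_0)\|_1\lec1,\\
\|D\phi\|_{-1/2}+\|E_t\|_{-1/2}+\|\Sch z\|_{-1/2}+\|P_+\Sch z\|_0\lec1 .
\end{gather*}
Call a term \emph{good} if its part at frequencies $n\sim K$ is $\lec K^{-c}$ in $\|\cdot\|_{1/2}$, for some absolute $c>0$. The term $P_+(EG_0)$ is good. To \emph{integrate} a term means to divide its symbol by $i\Omega$, where $\Omega$ is its phase, and to subtract the result from $P_+z$. We must then check that this corrector is good, and that so are the terms in which $D$, $\Sch$ or $\p_t$ falls on one of its factors. Fix a large $K$ and put $\ell=K^{1/10}$.

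[0] \emph{Slow potentials.} Suppose that $V$ has mean zero and frequencies $O(\ell)$, and that $\|V\|_0+\|V_t\|_0\lec\ell^2$. Then $Vz$ can be integrated, with $\Omega=n^2-(n-m)^2$ and $m$ the frequency of $V$. Indeed $|\Omega|\gtrsim K$, and differentiating $z$ costs only $K^{1/2}$.

Now write $\chi=\p_xP_+z+\chi_1$, where $\chi_1=iP_+(F_xz)+P_{\le0}\chi$.

[1] \emph{The contribution of $\p_xP_+z$.} It consists of the diagonal term in $\mathcal N$ and a sum with symbol $2in_3$. The sum runs over $n=n_1+n_2-n_3$ with $n_3>0$ and $n_1,n_2\neq n$, and its phase is
\[\Omega=2(n-n_1)(n-n_2)=2(n_1n_2-nn_3).\]
Assume $n_1\ge n_2$, so that $n_1$ is comparable to the largest frequency. Where $|n-n_1|,|n-n_2|\le n^{3/4}$, we may replace $n_3$ by $n$ up to a good term. This produces $\mathcal N(P_+z)$.

Elsewhere $|\Omega|\gtrsim n_1^{3/4}$, and we integrate. Differentiating a factor of positive frequency costs at most $n_1^{1/2}$. The resulting term is good because
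\[(nn_3)^{1/2}\le(n_1|n_2|)^{1/2}+|\Omega|^{1/2}\lec n_1^{-1/4}|\Omega|(1+|n_2|)^{1/2}.\]
If $n_2\le0$, differentiating that factor costs $1+|n_2|\lec n_1$. The resulting term is good because in this case $|\Omega|=2(n+|n_2|)(n_3+|n_2|)\ge n^{1/2}(nn_3)^{1/2}$.

[2] \emph{The contribution of $\chi_1$.} We have $\|\chi_1\|_{1/2}\lec1$, so terms with two factors of frequency above $\ell$ are good. If $\bar\chi_1$ is the only such factor, its frequency is positive, and the bound on $P_{\le0}\chi$ shows that the term is good.

What remains is a constant times $V^\circ z$, with $z$ at frequency $\sim K$ and $V=z\bar\chi_1$. The map $u\mapsto V$ is Lipschitz in $\|\cdot\|_0$ and bounded in $\|\cdot\|_{1/2}$. Up to a good term we may therefore replace $V$ by $\one_{|m|\le\ell}V(\one_{|m|\le\ell}u)$. Then [0] applies.

[3] \emph{The term $E\phi B$.} Its frequencies satisfy $n=n_0+n_1\pm(m_1+m_2)$, where $n_0$ belongs to $E$ and $n_1,m_1,m_2>0$. Its symbol has modulus $m_1m_2/(m_1+m_2)$. Let $M_1\ge M_2\ge M_3$ be the numbers $n_1,m_1,m_2$ in decreasing order. The part $|n_0|\ge K/100$ is good, by the bounds on $E$ and $B$. In the rest, $M_1\gtrsim K$.

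Suppose first that $M_2>\ell$. The part $|n_0|\ge M_2/100$ is good, because $\|E\|_{3/2}\lec1$. Otherwise, with $n'=n-n_0$, the phase is
\[n^2-n'^2+2(n_1m_1+n_1m_2+m_1m_2)\quad\text{or}\quad n^2-n'^2-2n'(m_1+m_2)-2m_1m_2,\]
according to the sign. In both cases the symbol divided by the phase is $O(1/M_1)$. Differentiating any factor costs at most $M_1$, and the factor at $M_2$ gains $\ell^{-1/2}$. So we can integrate.

If $M_2\le\ell$, the term equals $(B[u_\ell]+\p_x(P_+u_\ell)^2)z$ up to good terms, where $u_\ell=\one_{|m|\le\ell}u$. This potential has mean zero, so [0] applies.

The correctors define $\mathcal C$. Replacing $P_+z$ by $y$ in $\theta P_+z$ and in $\mathcal N(P_+z)$ produces good terms, and all good terms together define $\mathcal R$. After decreasing $c$, we can sum over $K$. All the expressions are holomorphic in $(\phi,\bar\phi)$, regarded as independent variables. The bounds use only absolute values of Fourier coefficients, so they persist on a complex neighbourhood of unit size. Cauchy's estimates then bound the derivatives.\hfill$\Box$

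\subsection{Proof of Proposition~\ref{p:avg}}\label{s:avg}
In this subsection $N,L,\Gamma,p,p',k,\beta,\gamma,y,q$ refer to level $j+1$. We put $\omega_1=\nu_{j+1}$ and $\omega_2=\nu_{j+1}'$. The notation $O(N^{-a})$ means that the norm $\|\cdot\|_{0,1}$ is at most $N^{-a+o(1)}$. We write $b$ for $U_j$; the function in the proposition will be called $b^\sharp$.

\emph{Zone $l$} is the set $|n-lL|\le\Gamma^2$, for $|l|\le2p\log^2N$. By Proposition~\ref{p:apriori}(a), $U_{j+1}$ is $O(N^{-19})$ outside the zones. The same holds for products of its pieces, and we omit these errors. The zones contain $N^{o(1)}$ frequencies, so all $\ell^r$ norms are equivalent for our purposes. Write
\[U_{j+1}=b+\Phi+w,\qquad\Phi=2\Re(\phi_1+\phi_2),\qquad\rho_i=|\phi_i|^2,\qquad\rho=\rho_1+\rho_2 .\]
Here $\phi_1,\phi_2=O(N^{-1/2})$ lie in the zones $p',p$, and $w$ lies in the \emph{side zones} $l\ne0,\pm p',\pm p$. Let $\Pi$ be the projection onto the side zones.

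Four integers with $\sum l_i=0$ and $\sum l_i|l_i|=0$ form two opposite pairs. Hence an interaction of at most four zones which is not paired has phase at least $N^{2-o(1)}$ in modulus. We call it \emph{nonresonant}.

\emph{Step 1: $w=O(N^{-2})$.} Initially $w$ is negligible. By continuity we may assume $w=O(N^{-3/2})$. With $v=b+\Phi$,
\[Dw=2\Pi\p_x\big((v^2)^\circ w\big)+\tfrac23\Pi\p_x(v^3)+O(N^{-2}).\]
Every monomial of degree at most three in $\Phi$ that lands in a side zone has degree at least two and is nonresonant. Divide the source term by its phases, and use the equation for $v$ to express the time derivatives. The residual again consists of monomials in $v$, now with coefficients $O(1)$, and those of degree at least four in $\Phi$ are $O(N^{-2})$. Divide the others by their phases once more. This gives $w^*=O(N^{-2})$ such that $r=w-w^*$ satisfies
\[Dr=2\Pi\p_x((v^2)^\circ r)+O(N^{-2}),\qquad r(0)=O(N^{-2}).\]
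Therefore
\[\frac d{dt}\big\||\p_x|^{-1/2}r\big\|_{L^2}^2=4P_c(v^2r\HH r)+O(N^{-3})\|r\|_{L^2}.\]
The two factors of $r\HH r$ have frequencies of the same sign. So $b^2$ does not contribute, and all other terms are nonresonant. They contain a factor $\Phi$, and differentiating a factor costs $N^{1+o(1)}$. With $R=\sup_t\|r\|_{L^2}$, one integration by parts in time gives
\[N^{-1}R^2\le N^{o(1)}\big(N^{-5}+N^{-3}R+N^{-3/2}R^2\big).\]
Thus $r$ and $w$ are $O(N^{-2})$.

Define
\[w_1=4b\Re\Big(\frac{\phi_1^2}{\omega_1}+\frac{\phi_2^2}{\omega_2}+\Big(\frac1{\omega_1}+\frac1{\omega_2}\Big)\phi_1\phi_2-\frac{\bar\phi_1\phi_2}{\omega_1}\Big).\]
Then $Dw_1=2\Pi\p_x(b\Phi^2)+O(N^{-1})$, and hence $D(w-w_1)=O(N^{-1/2})$. It follows that a nonresonant product of $w-w_1$ with two factors $\phi_i$ or $\bar\phi_i$, and possibly $b$, has the form
\begin{equation}\label{free}
\p_tO(N^{-5})+O(N^{-7/2}).
\end{equation}
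Let $f=Db-X(b)$. Up to $O(N^{-4})$, it equals $4\p_x(b\rho^\circ)$ plus the part of $2\p_x(w\Phi^2)$ in zone $0$. Inserting $w_1$, we obtain, modulo terms \eqref{free},
\begin{equation}\label{f}
f=4\p_x(b\rho^\circ)+8\p_x\Big(b\Big(\frac{\rho_1^2}{\omega_1}+\frac{\rho_2^2}{\omega_2}+\frac{2\rho_1\rho_2}{\omega_2}\Big)\Big).
\end{equation}

\emph{Step 2: local conservation of wave action.} Let $F=F[b]$. We have $\Sch\phi_i=\p_x(W_i\phi_i+s_i)$, where
\[W_i=2F_x+2\rho_i+4\rho_{3-i}-4P_c\rho\]
is real, and $s_i$ is the part of $4bw\Phi$ in the zone of $\phi_i$, up to $O(N^{-3})$. The contribution of $w_1$ to $s_i$ is a real multiple of $\phi_i$. So $\Im(\bar s_i\phi_i)$ has the form \eqref{free}. For $\J_i=\Im(\phi_i\,\overline{\p_x^{-1}\phi_i})$, direct differentiation gives, modulo \eqref{free},
\begin{equation}\label{law}
\p_t\J_i=\p_x\big(-2\rho_i+W_i\J_i+\tfrac12\p_x^2|\p_x^{-1}\phi_i|^2\big).
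\end{equation}
In particular $P_c\J_i=I_i+O(N^{-7/2})$, where $I_i:=P_c\J_i(0)=O(N^{-2})$.

By \eqref{g1}, the function $\alpha_i=e^{-i\omega_ix}E[b]\phi_i$ satisfies $(\p_t+2\omega_i\p_x+i\omega_i^2)\alpha_i=O(N^{-1/2})$. Put $\varrho_i=\Im(\bar\alpha_i\p_x\alpha_i)$. Then
\begin{gather}
(\p_t+2\omega_i\p_x)\rho_i=O(N^{-1}),\qquad(\p_t+2\omega_i\p_x)\varrho_i=O(N^{-1}),\label{tr}\\
\J_i=\frac{\rho_i}{\omega_i}-\frac{F_x\rho_i+\varrho_i}{\omega_i^2}+O(N^{-4}).\label{J}
\end{gather}

\emph{Step 3: averaging.} Write $\equiv$ for equality modulo terms of the following four kinds:
\begin{itemize}
\item[(i)] $O(N^{-7/2})$;
\item[(ii)] $(D-dX(b))\mathfrak c$, where $\mathfrak c=O(N^{-2})$ is a polynomial in $U_{j+1}(t)$;
\item[(iii)] $\vartheta(t)b_x$, with a scalar $\vartheta=O(N^{-3})$;
\item[(iv)] $I_i\mathcal Q(b)$, with a polynomial map $\mathcal Q$.
\end{itemize}
Let $T,T'$ denote linear operators of norm $N^{o(1)}$ which depend polynomially on $b$ and take values in mean-zero functions. For a polynomial $g=O(N^{-2})$ in $U_{j+1}$, taking $\mathfrak c=Tg$ gives
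\begin{equation}\label{ibp}
T\p_tg\equiv T'g-(dT(b)f)g .
\end{equation}
Since $f=O(N^{-1})$, this has the following consequence. If $g=O(N^{-3})$ and $\p_tg=i\Omega g+O(N^{-3})$ with $|\Omega|\ge N^{1-o(1)}$, then $Tg\equiv0$.

By \eqref{tr}, this applies to the nonzero modes of $\rho_i/\omega_i^2$ and $\varrho_i/\omega_i^2$. The mean of $\rho_i/\omega_i^2$ gives a term (iv), by \eqref{J}. Hence
\[T\rho_i/\omega_i^2\equiv T\varrho_i^\circ/\omega_i^2\equiv T\J_i/\omega_i\equiv0 .\]
Solving \eqref{law} for $\rho_i^\circ$ and using \eqref{ibp}, we next get $T\rho_i^\circ/\omega_i\equiv0$. Then \eqref{J} gives $T\J_i\equiv0$.

Now insert \eqref{law} into the first term of \eqref{f}. All terms linear in the densities are $\equiv0$. By \eqref{ibp}, what is left is
\begin{equation}\label{quad}
4\p_x(b\rho^\circ)\equiv\sum_i\frac1{\omega_i}\p_x\Big(2b\big((W_i-2F_x)\rho_i\big)^\circ+8\,\p_x(b\rho^\circ)\,\p_x^{-1}\rho_i\Big).
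\end{equation}
This expression and the last term of \eqref{f} are $O(N^{-3})$. By \eqref{tr}, a product $\hat\rho_i(m)\hat\rho_{i'}(m')$ oscillates with frequency $2(\omega_im+\omega_{i'}m')$. So it can be discarded unless $m+m'=0$ (for $i=i'$), or $(m,m')=(lp,-lp')$ with $l\in\mathbb Z$ (for $i=1$, $i'=2$).

The terms with $m+m'=0$ are of kind (iii), since $P_c(\rho_i^\circ\p_x^{-1}\rho_i)=0$. For $l\ne0$ we have $\omega_1m=-\omega_2m'+O(1)$. In \eqref{quad}, the two cross terms containing $b_x\rho^\circ\p_x^{-1}\rho_i$ then cancel up to $O(N^{-4})$. The other cross terms have the coefficients
\[8\Big(\frac1{\omega_1}+\frac1{\omega_2}\Big)\qquad\text{and}\qquad8\Big(\frac{m'}{m\omega_1}+\frac m{m'\omega_2}\Big)=-8\Big(\frac1{\omega_1}+\frac1{\omega_2}\Big)+O(N^{-2}),\]
and these cancel too. Only the last term of \eqref{f} survives:
\[f\equiv\p_x(bV),\qquad V=\frac{16}{\omega_2}\sum_{l\ne0}\hat\rho_1(lp)\hat\rho_2(-lp')e^{ilk_jx}.\]
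Let $\mathfrak c$ and $\vartheta$ be the total terms of kinds (ii) and (iii), and put $b^\sharp=b-\mathfrak c-b_x\int_0^t\vartheta\,d\tau$. Since $(D-dX(b))b_x=f_x=O(N^{-1})$, this function satisfies the equation in the proposition. The assertions about $b^\sharp(0)$, $I_i$ and $\mathcal Q_i$ follow from their polynomial form. Passing to the norm $\|\cdot\|_{3/2,\varpi_j}$ costs only $N^{o(1)}$.

\emph{Step 4: the potential.} Let $y_i$ be the part of $y$ in the zone of $\phi_i$. We have $E[U_{j+1}]=E[b]+O(N^{-1/2})$. Proposition~\ref{p:nf} then gives $\rho_i=|y_i|^2+O(N^{-1-c/2})$. For $n,n'$ in the same zone,
\[\varpi_{j+1}(n)\varpi_{j+1}(n')\ge\min\big(N^{20},e^{|n-n'|/\Gamma}\big).\]
Since $p>2\Gamma$, two frequencies within $\Gamma$ of $\omega_1$ cannot differ by $p$. Hence Proposition~\ref{p:apriori}(b) yields the following, where the errors now have their usual meaning:
\begin{align*}
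2\omega_1\hat\rho_1(p)&=k\beta\gamma\big(\bar q\,e^{-i(2\omega_1p+p^2-k^2)t}+O(k^C\beta)\big),\\
2\omega_1\hat\rho_2(-p')&=\beta^2\gamma\big(e^{i(2\omega_2p'+p'^2)t}+O(k^C\beta)\big).
\end{align*}
In the same way, the terms of $V$ with $|l|\ge2$ are at most $k^C(C\gamma)^{2|l|}N^{-3}$, up to a total error $N^{-3-c/3}$. Since $\varpi_j(lk_j)\le2^{|l|}$ and $\gamma^2\ll\beta^4$, they belong to the stated error. By \eqref{res}, the terms $l=\pm1$ give the asserted formula for $V$, with
\[\kappa_j=\frac{4k\beta^3\gamma^2}{\omega_1^2\,\omega_2}.\]
This completes the proof.\hfill$\Box$

\end{document}
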